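\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dcom}{{\lnot\lnot}}
\newcommand{\monus}{\mathbin{\dot{-}}}

\title{The Axiom of Double Complement and infinite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Hanson proved that Powell's Axiom of Double Complement ($\mathsf{DCom}$) is independent of $\mathsf{IZF}$, by showing that $\check V_\omega$ has no double complement in the Kripke model over the binary tree. We give a short proof of a stronger statement: already $\omega$ has no double complement in that model. A descending sequence defined by Bounded Separation replaces their transfinite construction of a proper class of names.

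The same sequence shows that $\mathsf{DCom}$ implies Markov's principle. We also show that the Axiom of Anti-Double Complement is equivalent over $\mathsf{CZF}$ to the negation of Powerset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{double complement} of a set $x$ is the class
\begin{equation*}
    x^\dcom=\{z\mid \lnot\lnot(z\in x)\}.
\end{equation*}
In order to interpret $\mathsf{ZF}$ in intuitionistic set theory, Powell \cite{Powell} postulated that this class is always a set. His axiom, $\mathsf{DCom}$, was later studied by Grayson \cite{Grayson}, Hahanyan, and Vladimirov \cite{Vladimirov}. Hahanyan announced that $\mathsf{IZF}$ does not prove it, and published a proof for $\mathsf{IZF}$ without Powerset; see \cite[\S1]{JH} for this history.

Jeon and Hanson \cite[\S5.2]{JH} settled the problem for full $\mathsf{IZF}$. They showed in $\mathsf{ZFC}$ that the Kripke model $V^{2^{<\omega}}$ satisfies ``no set includes the double complement of $\check V_\omega$.'' Their proof, the only one we know of, builds by transfinite recursion $\beth_\alpha$ names in this double complement for every ordinal $\alpha$. It uses a recursive shift operation on names, a computation of the shift on check names, and an inductive invariant which keeps the names distinct along the branch $0^\omega$.

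Our aim is a simpler proof of their theorem. We keep their frame and their use of the nodes $0^n1$, but we construct no large family of names. Instead, we cut new members of $\omega^\dcom$ out of the very set $D$ that is assumed to include it. Suppose that a natural number $n$ is given only under a double negation. Separation from $D$ then yields actual sets $d_0,d_1,d_2,\dots$ which behave like $n,n-1,n-2,\dots$. Along the branch $0^\omega$ the number $n$ never appears, and the descent never stops.

The paper is arranged as follows.
\begin{itemize}
    \item Section \ref{Section:Prelim} recalls the axioms and the Kripke model. The standard soundness theorem for this model is the only result quoted in the independence proof.
    \item Section \ref{Section:Descent} constructs the descending sequence and deduces that $\mathsf{DCom}$ implies Markov's principle.
    \item Section \ref{Section:Kripke} proves the main theorem, with $\omega$ in place of $\check V_\omega$.
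    \item Section \ref{Section:ADCom} is a separate short argument. It recovers the results of \cite{JH} that $\mathsf{DCom}$ implies Powerset and that $\mathsf{ADCom}$ adds no consistency strength to $\mathsf{CZF}$, and it answers a question of \cite{JH}.
\end{itemize}
We do not revisit the results of \cite{JH} on linear frames or realizability.

The link between well-foundedness and unbounded search is familiar from type theory. In particular, Carneiro \cite{Carneiro} derives the double negation of Markov's principle from the assumption that membership, in a double-negation reading of sets as trees, is not not well-founded. Our hypothesis is the existence of a set, and we use induction only on ordinary membership.

\section{Preliminaries}\label{Section:Prelim}

\subsection{Set theories and axioms}
We refer to \cite{AR} for $\mathsf{IZF}$ and $\mathsf{CZF}$. We write $\mathsf{CZF}^-$ for $\mathsf{CZF}$ without Subset Collection, which is a subtheory of $\mathsf{IZF}$. The axioms of Powerset and Exponentiation are denoted by $\mathsf{Pow}$ and $\mathsf{Exp}$; the latter is a theorem of $\mathsf{CZF}$. Natural numbers are von Neumann ordinals. Note that $S\neq\varnothing$ is equivalent to $\lnot\lnot\exists n\,(n\in S)$.

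By Bounded Separation, $x^\dcom$ is a set as soon as some set includes it. The last two axioms below are due to Jeon and Hanson.

\begin{definition}\leavevmode
\begin{itemize}
    \item $\mathsf{DCom}$ is the sentence $\forall x\exists y\,(x^\dcom\subseteq y)$.
    \item $\mathsf{NDCom}$ is the sentence $\exists x\lnot\exists y\,(x^\dcom\subseteq y)$.
    \item $\mathsf{ADCom}$ is the sentence $\forall x\,[\exists y\,(x^\dcom\subseteq y)\to x\subseteq 1]$.
\end{itemize}
\end{definition}

\subsection{Kripke models}
We work in $\mathsf{ZF}$ and use Lubarsky's full Kripke model \cite{Lubarsky}, as in \cite{JH}. Let $\mathbb P$ be a partially ordered set with a least element $\bot$. Write ${\uparrow}p=\{q\mid q\ge p\}$, and write $x|_q$ for the restriction of a function $x$ to ${\uparrow}q$.

\begin{definition}
Inductively, a \emph{name at $p$} is a function $x$ with domain ${\uparrow}p$ such that each $x(q)$ is a set of names at $q$, and $y|_r\in x(r)$ whenever $y\in x(q)$ and $q\le r$. The Kripke model $V^{\mathbb P}$ has the names at $p$ as its universe at $p$, and restrictions as its transition maps. For names $x,y$ at nodes $\le p$, put
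\begin{equation*}
    p\Vdash x\in y\iff x|_p\in y(p),\qquad\qquad p\Vdash x=y\iff x|_p=y|_p.
\end{equation*}
Connectives and quantifiers have the usual Kripke clauses. In particular, $p\Vdash\lnot\phi$ if and only if no $q\ge p$ forces $\phi$. The \emph{check name} of a set $a$ is the name at $\bot$ given by $\check a(q)=\{\check b|_q\mid b\in a\}$.
\end{definition}

The following soundness theorem is standard. See \cite{HL}, or \cite{Grayson, Bell} for its Heyting-valued form.

\begin{theorem}[$\mathsf{ZF}$]\label{Theorem:Soundness}
Every node of $V^{\mathbb P}$ forces every theorem of $\mathsf{IZF}$. Every node also forces that $\check\omega$ is the set of natural numbers and that, for $m=n+1$, the successor of $\check n$ is $\check m$.
\end{theorem}

\section{The double complement of $\omega$}\label{Section:Descent}

In this section we argue intuitionistically. For $n,k\in\omega$, let $n\monus k=\max(n-k,0)$.

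\begin{lemma}[$\mathsf{CZF}^-$]\label{Lemma:Descent}
Let $D$ be a set with $\omega^\dcom\subseteq D$. Let $S\subseteq\omega$ have at most one element, and suppose that $S\neq\varnothing$. Then there is a sequence $\langle d_k\mid k\in\omega\rangle$ such that, for every $k\in\omega$,
\begin{equation*}
    [\forall n\in S\,(k<n)]\to d_{k+1}\in d_k.
\end{equation*}
\end{lemma}
\begin{proof}
By Bounded Separation and Replacement, define
\begin{equation*}
    d_k=\{z\in D\mid \forall n\in S\,(z\in n\monus k)\}.
\end{equation*}
If $n\in S$, then $S=\{n\}$, and so $d_k=n\monus k$ because $\omega\subseteq D$. Hence $S\neq\varnothing$ gives $\lnot\lnot(d_k\in\omega)$. Therefore $d_k\in D$ for every $k$.

Now assume $\forall n\in S\,(k<n)$. For every $n\in S$ we have $d_{k+1}=n-k-1\in n-k$. Together with $d_{k+1}\in D$, this says that $d_{k+1}\in d_k$.
\end{proof}

The lemma is all we need for the main theorem, but it also has a direct logical consequence. \emph{Markov's principle} $\mathsf{MP}$ states that $\lnot\lnot\exists n\,(f(n)=1)$ implies $\exists n\,(f(n)=1)$ for every $f\colon\omega\to2$.

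\begin{theorem}[$\mathsf{CZF}^-$]\label{Theorem:Markov}
If $\omega^\dcom$ is a set, then $\mathsf{MP}$ holds. In particular, $\mathsf{DCom}$ implies $\mathsf{MP}$.
\end{theorem}
\begin{proof}
Suppose that $\lnot\lnot\exists n\,(f(n)=1)$, and let
\begin{equation*}
    S=\{n\in\omega\mid f(n)=1\land\forall m<n\,(f(m)=0)\}.
\end{equation*}
This set has at most one element. If $f$ takes the value $1$, a bounded search finds an element of $S$; hence $S\neq\varnothing$. Take $\langle d_k\mid k\in\omega\rangle$ from Lemma \ref{Lemma:Descent}. We prove
\begin{equation*}
    \forall k\in\omega\,[x=d_k\to\exists n\,(f(n)=1)]
\end{equation*}
by $\in$-induction on $x$. Let $x=d_k$. Either $f(n)=1$ for some $n\le k$, and we are done, or $f(n)=0$ for all $n\le k$. In the second case every element of $S$ exceeds $k$, so $d_{k+1}\in x$ and the inductive hypothesis applies to $d_{k+1}$. Finally, take $x=d_0$.
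\end{proof}

Thus $\mathsf{DCom}$ already fails in each of the known models of $\mathsf{IZF}$ in which $\mathsf{MP}$ fails; see \cite{HL} for such models. The next section does not rely on them.

\section{A Kripke model of $\mathsf{IZF+NDCom}$}\label{Section:Kripke}

Order the set $2^{<\omega}$ of finite binary sequences by extension, and write concatenation as juxtaposition.

\begin{theorem}[$\mathsf{ZF}$]\label{Theorem:Main}
$V^{2^{<\omega}}$ satisfies ``no set includes $\omega^\dcom$.'' Consequently, it satisfies $\mathsf{NDCom}$ and ``no set includes $(\check V_\omega)^\dcom$.''
\end{theorem}
\begin{proof}
We must show that no node forces $\exists D\,(\omega^\dcom\subseteq D)$. Suppose that $p$ does. Define a name $S$ at $p$ by
\begin{equation*}
    S(q)=\{\check n|_q\mid n\in\omega\text{ and }q\ge p0^n1\}\qquad(q\ge p).
\end{equation*}
This is a name because the condition on $q$ is upward closed. For every $q\ge p$, the set $S(q)$ has at most one element and $S(q1)$ has exactly one. So $p$ forces that $S\subseteq\omega$ has at most one element and that $S\ne\varnothing$.

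By Theorem \ref{Theorem:Soundness}, we may apply Lemma \ref{Lemma:Descent} at $p$. Let $d$ be a name at $p$ for the resulting sequence. For each $k\in\omega$, let $x_k$ be the name at $p$ with $p\Vdash x_k=d_{\check k}$. It is unique, since names at $p$ that $p$ forces to be equal are identical.

Put $p_k=p0^k$. If a node extends both $p_{k+1}$ and $p0^n1$, then $k<n$. Hence $p_{k+1}\Vdash\forall n\in S\,(\check k<n)$, and so $p_{k+1}\Vdash x_{k+1}\in x_k$. That is,
\begin{equation*}
    x_{k+1}|_{p_{k+1}}\in x_k(p_{k+1}).
\end{equation*}
The right-hand side is a value of the function $x_k|_{p_k}$. Therefore the ordinary set-theoretic ranks of the functions $x_k|_{p_k}$ form an infinite strictly decreasing sequence of ordinals, a contradiction.

Thus $\omega$ witnesses $\mathsf{NDCom}$. Finally, $\bot$ forces $\check\omega\subseteq\check V_\omega$, so it forces $\omega^\dcom\subseteq(\check V_\omega)^\dcom$. This gives the last assertion.
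\end{proof}

\begin{corollary}[Jeon and Hanson \cite{JH}]
If $\mathsf{ZF}$ is consistent, then so are $\mathsf{IZF+NDCom}$ and $\mathsf{IZF+DCom}$. In particular, $\mathsf{DCom}$ is then independent of $\mathsf{IZF}$.
\end{corollary}
\begin{proof}
The first theory holds in $V^{2^{<\omega}}$ by Theorems \ref{Theorem:Soundness} and \ref{Theorem:Main}. The second is a subtheory of $\mathsf{ZF}$, where $x^\dcom=x$ for all $x$.
\end{proof}

The same model shows that the converse of Theorem \ref{Theorem:Markov} fails over $\mathsf{IZF}$, because $\mathsf{MP}$ holds in every full Kripke model (compare \cite[Theorem 3.12]{BS}). Indeed, a node forcing $f\colon\omega\to2$ decides every value of $f$, so it forces either $\exists n\,(f(n)=1)$ or its negation.

\section{$\mathsf{ADCom}$ and Powerset}\label{Section:ADCom}

Suppose that a set with an inhabited element has a double complement. By modifying that element according to a truth value, Jeon and Hanson \cite[\S3.2]{JH} showed that the weakly decidable subsets of $1$ form a set. Combining their device with Exponentiation gives all subsets of $1$.

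\begin{theorem}[$\mathsf{CZF^-+Exp}$]\label{Theorem:Pow}
If $y\in x\in a$ and some set $D$ includes $a^\dcom$, then $\mathsf{Pow}$ holds.
\end{theorem}
\begin{proof}
Given $c\subseteq1$, put
\begin{align*}
    u&=\{z\in x\mid 0\in c\lor 0\notin c\},\\
    f&=\{\langle z,1\rangle\mid z\in x\land 0\in c\}\cup\{\langle z,0\rangle\mid z\in x\land 0\notin c\}.
\end{align*}
From $\lnot\lnot(0\in c\lor0\notin c)$ we get $\lnot\lnot(u=x)$, so $u\in D$. Moreover, $f$ is a function from $u$ to $2$, and $c=\{0\mid\langle y,1\rangle\in f\}$. Hence $\mathcal P(1)$ is the image of the set $\bigcup_{v\in D}{}^v2$ under $g\mapsto\{0\mid\langle y,1\rangle\in g\}$, and it is a set by Replacement.

For any set $b$, the class $\mathcal P(b)$ is now the image of the set ${}^b\mathcal P(1)$ under $h\mapsto\{t\in b\mid 0\in h(t)\}$.
\end{proof}

\begin{corollary}[$\mathsf{CZF}$]\label{Corollary:ADCom}
$\mathsf{DCom}$ implies $\mathsf{Pow}$, and $\mathsf{ADCom}$ is equivalent to $\lnot\mathsf{Pow}$.
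\end{corollary}
\begin{proof}
For the first claim, apply Theorem \ref{Theorem:Pow} to $0\in1\in\{1\}$.

Assume $\lnot\mathsf{Pow}$, and let $a$ have a double complement. By Theorem \ref{Theorem:Pow}, no element of $a$ has an element, so $a\subseteq1$. Thus $\mathsf{ADCom}$ holds.

Conversely, assume $\mathsf{Pow}$. If $\lnot\lnot(z\subseteq1)$ and $t\in z$, then $\lnot\lnot(t=0)$, so $t$ has no elements and $t=0$. Hence $\mathcal P(1)^\dcom\subseteq\mathcal P(1)$. Since $\mathcal P(1)\not\subseteq1$, this refutes $\mathsf{ADCom}$.
\end{proof}

The \emph{Axiom of Subcountability} says that every set is the range of a function defined on a subset of $\omega$. Jeon and Hanson ask in \cite[\S3.2]{JH} whether it implies $\mathsf{ADCom}$ over $\mathsf{CZF}$.

\begin{corollary}[$\mathsf{CZF}$]\label{Corollary:Subcountable}
The Axiom of Subcountability implies $\mathsf{ADCom}$.
\end{corollary}
\begin{proof}
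If $\mathsf{Pow}$ held, there would be $U\subseteq\omega$ and a surjection $g\colon U\to\mathcal P(\omega)$. But $\{n\in U\mid n\notin g(n)\}$ is not a value of $g$. So $\lnot\mathsf{Pow}$ holds, and Corollary \ref{Corollary:ADCom} applies.
\end{proof}

It is known that $\mathsf{CZF}$ is equiconsistent with $\mathsf{CZF}$ plus the Axiom of Subcountability \cite{Rathjen}. Jeon and Hanson quote this result to obtain the equiconsistency of $\mathsf{CZF}$ with $\mathsf{CZF+NDCom}$. By Corollary \ref{Corollary:Subcountable}, it also yields the equiconsistency of $\mathsf{CZF}$ with $\mathsf{CZF+ADCom}$, which they prove by a separate model construction in \cite[\S6]{JH}.

\end{document}
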